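\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Independent slow-light channels in polychromatic
electromagnetically induced transparency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
{\it A three-level $\Lambda$ medium of optical depth $D$, driven by a
suitable comb of coupling frequencies, can slow of order $\sqrt D$ probe
carriers independently. All carriers have the same delay, and the crosstalk
per carrier is at most of order $D^{-1/2}$. We give the comb in closed form
and account for every sideband generated in the medium. We also prove a limit
for all periodic coupling fields that are uniform along the medium. When
$N\ge2$ narrowband polariton channels are slowed with little distortion, the
delay-bandwidth product of each is at most of order $(D/N^2)^{1/3}$, against
$D^{1/2}$ for a single window. The comb reaches this order for every $N$, and
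it reaches the constant in the bound for large $N$.}
\end{abstract}

\maketitle

In electromagnetically induced transparency (EIT), a coupling laser opens a
narrow window in an absorption line, and a probe pulse inside the window
travels slowly with little loss \cite{1,2,3}. Slow photons serve in optical
buffers and quantum memories \cite{2,4}. The scheme of Lukin and Imamo\u{g}lu
for entangling two photons needs both to be slow, with equal group velocities
\cite{5}. For one window the performance is well understood: at fixed loss,
the product of delay and bandwidth grows as the square root of the optical
depth $D$ \cite{6,7}.

Wang, Zhu, Jiang, and Zhan observed several windows in a $\Lambda$ system with
a bichromatic coupling field, and proposed to use them for slowing photons of
different frequencies \cite{8}. Their spectra describe a thin sample. In a
thick sample the coupling tones scatter the probe into sidebands, and light
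propagates in normal modes \cite{9}. The mode matched to the coupling waveform
is transparent \cite{10,11}. Campbell, Ordog, and Lvovsky found that a
monochromatic probe survives only through its overlap with this mode, so that
the windows together carry a single signal \cite{12}. Schemes with independent
channels have used further ground states \cite{13}, spatial separation of the
frequencies \cite{14,15,16}, or phase matching to distinct acoustic waves
\cite{17}. Here we show that one $\Lambda$ system and one uniform coupling
beam suffice. The dispersion of the medium assigns each carrier its own spin
wave, in the spirit of Ref.~\cite{17}, and the tones are placed so that the
sidebands cancel at the exit. We then show that this field is asymptotically
optimal for the delay-bandwidth product of the slow normal modes.

The atoms start in the ground state $|1\rangle$. A weak probe $E$ drives the
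transition to the excited state $|3\rangle$, and a copropagating field
$\Omega(t)$ couples $|3\rangle$ to a stable state $|2\rangle$. We measure
frequencies from the respective resonances, in units of half the
excited-state decay rate $\Gamma$. With $t$ the retarded time and
$0\le z\le1$, the optical coherence $P$ and the spin coherence $S$ obey
\cite{4}
\begin{equation}
\begin{gathered}
\partial_zE=i(D/2)P,\qquad \partial_tS=i\Omega^*P,\\
\partial_tP=-P+iE+i\Omega S .
\end{gathered}\tag{1}
\end{equation}
Without coupling, the resonant intensity transmission is $e^{-D}$. We let
$\Omega(t)=\sum_n\Omega_ne^{-in\delta t}$ be any bounded function of period
$t_0=2\pi/\delta$. It mixes only probe frequencies $\omega+n\delta$ with the
same $\omega$, which we take not to be a multiple of $\delta$. The waves
$e^{-i(\omega+n\delta)t}$ are orthonormal under the time average, and
$L=i\partial_t$ is diagonal in this basis. Equation (1) gives
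$S=-L^{-1}\Omega^*P$ and $(1-iA)P=iE$, so the exact transmission operator is
\begin{equation}
T=\exp\!\Big[-\frac D2(1-iA)^{-1}\Big],\quad
A=L-\Omega L^{-1}\Omega^* .\tag{2}
\end{equation}
The susceptibility studied in Ref.~\cite{8} corresponds to a diagonal element
of $(1-iA)^{-1}$.

The operator $A$ is self-adjoint with discrete spectrum. Its eigenvectors are
the normal modes, which we call polaritons. Write an eigenvalue as
$y=-\cot(\theta/2)$ with $-\pi<\theta\le\pi$. Then
$(1-iy)^{-1}=(1-e^{i\theta})/2$, and the polariton is transmitted with
amplitude $e^{-\lambda/2+i\phi}$, where
\begin{equation}
\lambda=D\sin^2(\theta/2),\qquad \phi=(D/4)\sin\theta .\tag{3}
\end{equation}
Its group delay is $d\phi/d\omega$. The equation $AP=yP$ is equivalent to
\begin{equation}
i\partial_t\psi=
\begin{pmatrix}y&-\Omega\\-\Omega^*&0\end{pmatrix}\psi,
\qquad \psi=\begin{pmatrix}P\\S\end{pmatrix}.\tag{4}
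\end{equation}
Each polariton is thus a dressed state of a lossless two-level atom with a
fictitious detuning $y$, as in the Zakharov-Shabat problem \cite{18}. We
normalize $|P|^2+|S|^2=1$ and denote the time average of $|P|^2$ by $p$. The
eigenvalues and eigenvectors can be chosen analytic in $\omega$ \cite{19}.
Since $dA/d\omega=1+\Omega L^{-2}\Omega^*$, the Hellmann-Feynman theorem gives
\begin{equation}
\frac{dy}{d\omega}=\frac{p+(1-p)}{p}=\frac1p .\tag{5}
\end{equation}

For a weak coupling field and $0<|\omega|<\delta$, the term $n=0$ dominates
$L^{-1}$. Separating it, we obtain
\begin{equation}
\begin{gathered}
A_0={\rm diag}(n\delta)-|\Omega\rangle\langle\Omega|/\omega,\\
\|A-A_0\|\le|\omega|+\frac{\max_t|\Omega|^2}{\delta-|\omega|},
\end{gathered}\tag{6}
\end{equation}
where $|\Omega\rangle$ has the components $\Omega_n$. Such errors are not
amplified by the optical depth, because any two self-adjoint operators in
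Eq.~(2) satisfy
\begin{equation}
\|T-\tilde T\|\le\tfrac12\|A-\tilde A\| .\tag{7}
\end{equation}
To see this, put $K=(1-iA)^{-1}$ and use
\[
T-\tilde T=-i\int_0^{D/2}\!e^{-(D/2-x)K}K(A-\tilde A)\tilde K
e^{-x\tilde K}\,dx .
\]
From $K+K^\dagger=2K^\dagger K$ we have
$\partial_x\|e^{-xK}v\|^2=-2\|Ke^{-xK}v\|^2$, and hence
$\int\|Ke^{-xK}v\|^2dx\le\|v\|^2/2$. The same holds for $K^\dagger$ and
$\tilde K$. The Cauchy-Schwarz inequality then gives Eq.~(7).

Equation (6) shows the difficulty with two weak equal tones at $\pm\delta$. As
$\omega\to0$, the matched combination of the two probe frequencies has
$|y|\to\infty$ and is transparent. The orthogonal combination has $y\to0$ and
is absorbed. In a thick medium, one quarter of a monochromatic probe therefore
leaves at its own frequency, and another quarter leaves at the other one.

We now give a coupling field that avoids this mixing. Let $D=4qJ$ with
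positive integers $q$ and $J$, and let $w>0$ be a small width. For the $J$
angles $\theta_m=(2m+1)\pi/J$ in $(-\pi,\pi]$, apply tones with the
frequencies and intensities
\begin{equation}
\nu_m=-\cot\frac{\theta_m}2,\qquad
|\Omega_m|^2=\frac wJ(1+\nu_m^2),\tag{8}
\end{equation}
and with arbitrary phases. All tones then have the same optical pumping rate.
To make the field periodic, round each $\nu_m$ to the nearest multiple of
$\delta$. Tones that land on the same multiple are replaced by one tone with
their summed intensity. Let $u_m$ be the unit probe wave detuned by $\omega$
from the two-photon resonance of a tone that has not been merged. Our first
result is that the medium acts on this carrier as the filter
\begin{equation}
t_m(\omega)=G(\theta_m)\Big(\frac{w+i\omega}{w-i\omega}\Big)^{q},
\tag{9}
\end{equation}
where $G(\theta)=\exp[qJ(e^{i\theta}-1-i\theta)]$. For all
$0<|\omega|<\delta$, the error obeys
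\begin{equation}
\begin{gathered}
\|Tu_m-t_mu_m\|\le\big(8q/\sqrt D\big)^{1/2}+\epsilon,\\
\epsilon=\frac\delta4+\frac{|\omega|}2
+\frac{wJ(2+\ln J)^2}{2(\delta-|\omega|)} .
\end{gathered}\tag{10}
\end{equation}
The left side includes the light converted to every other frequency.

To derive Eq.~(10), first take the unrounded $J\times J$ matrix
$A_J={\rm diag}(\nu_m)-|\Omega\rangle\langle\Omega|/\omega$, with
transmission $T_J$. Its eigenvectors have the components
$\Omega_m/(\nu_m-y)$, and its eigenvalues solve
\begin{equation}
\omega=\sum_m\frac{|\Omega_m|^2}{\nu_m-y}=w\tan\frac{J\theta}2 .\tag{11}
\end{equation}
The second equality holds because both sides are rational in $y$, vanish at
infinity, and have the same simple poles and residues. For the residues one
uses $dy/d\theta=(1+y^2)/2$. The $J$ polaritons therefore have the equally
spaced angles
\[
\vartheta_l=\frac{\alpha+2\pi l}J,\qquad \alpha=2\arctan\frac\omega w .
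\]
This is the spectrum of a cyclic shift with a twisted boundary condition,
familiar from the theory of rank-one perturbations \cite{20}.

The squared norm of an eigenvector is the $y$ derivative of Eq.~(11), namely
$wJ\sec^2(\alpha/2)/(1+y^2)$. Also,
$(\nu_m-y)^2=(1+\nu_m^2)(1+y^2)\sin^2(x_l/2)$ with
$x_l=\vartheta_l-\theta_m$. The weight of polariton $l$ in the carrier $u_m$
is consequently the Fej\'er kernel
\[
W_l=\frac{\cos^2(\alpha/2)}{J^2\sin^2(x_l/2)}
=\frac1J\sum_{|k|<J}\Big(1-\frac{|k|}J\Big)e^{ikx_l},
\]
where we used $e^{iJx_l}=-e^{i\alpha}$. For $0\le n\le J$, only $k=-n$ and
$k=J-n$ survive in $\sum_lW_le^{inx_l}$, which equals
$1-(n/J)(1+e^{i\alpha})$. It follows that
\begin{equation}
\sum_lW_l\,|e^{inx_l}-1|^2\le4|n|/J\tag{12}
\end{equation}
for $|n|\le J$. For $|n|>J$ the same inequality is trivial.

By Eq.~(3), polariton $l$ is transmitted with the amplitude
$e^{iqJ\vartheta_l}G(\vartheta_l)=e^{iq\alpha}G(\vartheta_l)$. The factor
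$e^{iq\alpha}$ is the same for all $l$. The polaritons thus rephase at the
exit, as in the Talbot effect. The remaining factor is
$G(\theta)=\sum_{k\ge0}\pi_ke^{i(k-qJ)\theta}$, where $\pi_k$ is the Poisson
distribution with mean and variance $qJ$. Convexity and Eq.~(12) give
\begin{align*}
\|T_Ju_m-t_mu_m\|^2&=\sum_lW_l|G(\vartheta_l)-G(\theta_m)|^2\\
&\le\frac4J\sum_k\pi_k|k-qJ|\\
&\le\frac{4\sqrt{qJ}}J=\frac{8q}{\sqrt D}.
\end{align*}

It remains to return to the actual field. Rounding changes $A_J$ by at most
$\delta/2$ in norm. In each group of coinciding tones, take the combination
proportional to their amplitudes. These combinations span an invariant
subspace of the rounded matrix, on which it acts as $A_0$ does for the merged
field. Finally, $\sin(k\pi/2J)\ge k/J$ for $0\le k\le J$, so
\[
\max_t|\Omega|\le\sum_m|\Omega_m|\le\sqrt{wJ}\,(2+\ln J).
\]
Equations (6) and (7) now supply the term $\epsilon$, and Eq.~(10) is proved.

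According to Eq.~(9), every carrier has the group delay $2qw/(w^2+\omega^2)$.
Its central value $\tau_0=2q/w$ is set freely by the coupling power. The total
intensity $\sum_m|\Omega_m|^2=wJ=D/2\tau_0$ is that of ordinary EIT with the
same delay. With $\delta=\sqrt{wJ}(2+\ln J)$ and $|\omega|$ of order $w$, the
term $\epsilon$ is small once $\tau_0\gg D(2+\ln J)^2$. The intensity
transmission of the filter is $\exp[-D\sin^2(\theta_m/2)]$. For an allowed
loss exponent $\lambda_0\le D$ we may therefore use all carriers with
$|\theta_m|\le2\sqrt{\lambda_0/D}$, provided $\delta$ is less than their
distances to the neighboring tones. Their number exceeds $X-1$, where
\begin{equation}
X=\frac{\sqrt{\lambda_0D}}{2\pi q}.\tag{13}
\end{equation}
For $q=1$ and $\epsilon\to0$, this gives about $\sqrt{\lambda_0D}/2\pi$
carriers, each with an error of at most $8/\sqrt D$ in energy. The same
relative error applies when mutually incoherent signals are sent on all of
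them at once. For an arbitrary coherent superposition of $N$ carriers, the
first term in Eq.~(10) grows by at most a factor $\sqrt N$.

We next ask whether another periodic field, of any strength, could do better.
We say that the medium has $N$ channels of delay $\tau$, bandwidth $B$, and
walk-off $\xi$ if the following holds at two frequencies $\omega_-$ and
$\omega_+=\omega_-+B$. At each frequency there are $N$ orthogonal polaritons,
$j=1,\dots,N$, with $\lambda\le\lambda_0$. Their group delays $\tau_j^\pm$ and
the mean delays $(\phi_j^+-\phi_j^-)/B$ all lie between $\tau$ and
$\tau+\xi/B$. Any $N$ low-loss branches whose group delays stay in this
interval across the band qualify. The walk-off is the timing spread in units
of $1/B$, and $\Phi=\tau B$ is the delay-bandwidth product. Define
\[
Z=\Big[\frac{\sin(\pi B/\delta)}{\pi B/\delta}\Big]^2
\Big(1-\frac{2\lambda_0}\tau\Big),\quad
c_N=\frac2N\sum_{k=1}^{N-1}\frac{(N-k)^3}{k^2}.
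\]
Our second result is that, for every periodic coupling field,
\begin{equation}
c_N\Phi^3\le\lambda_0D\,\big[2\xi+(Z^{-1}-1)\Phi\big]\tag{14}
\end{equation}
whenever $(\Phi+\xi)^2<2Z\Phi^2$.

We call the channels narrowband if $(Z^{-1}-1)\Phi$ is negligible compared
with $\xi$. This is the case when $\lambda_0B\ll\xi$ and
$B\ll\delta\sqrt{\xi/\Phi}$. The latter requirement separates distinct
channels from adjacent slices of one window. For narrowband channels the
condition after Eq.~(14) only asks that $\Phi$ exceed about $2.4\,\xi$. Since
$c_2=1$ and $c_N/N^2\to\pi^2/3$, two channels obey
$\Phi^3\le2\xi\lambda_0D$, and many channels obey
\begin{equation}
\Phi\le[1+o(1)]\Big(\frac{6\,\xi\lambda_0D}{\pi^2N^2}\Big)^{1/3}.\tag{15}
\end{equation}
Ordinary EIT is the case $J=1$ of Eq.~(8), with $q=D/4$. By Eqs.~(3) and (11)
it reaches $\Phi\simeq\sqrt{\lambda_0D}$, with a walk-off of order
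$\lambda_0^{3/2}D^{-1/2}$. A second channel thus lowers the exponent from
$1/2$ to $1/3$.

The proof of Eq.~(14) rests on the overlap between polaritons at the two band
edges, which has the form of a Loewner kernel \cite{21}. Let $\psi$ belong to
$\omega_-$ and $\tilde\psi$ to $\omega_+$, both from among the channels.
Equation (4) gives
$i\partial_t(\psi^\dagger\tilde\psi)=(\tilde y-y)P^*\tilde P$. Over one period
$\psi^\dagger\tilde\psi$ acquires the factor $e^{-iBt_0}$, so for every $t$
\begin{equation}
(\tilde y-y)\!\int_t^{t+t_0}\!\!P^*\tilde P\,dt'
=i(e^{-iBt_0}-1)\,\psi^\dagger\tilde\psi(t).\tag{16}
\end{equation}

Slow polaritons reside almost entirely in the spin state, which forces
$|\psi^\dagger\tilde\psi|$ to be close to one. Indeed, Eqs.~(3) and (5) show
that a polariton has $d\theta/d\omega=2\sin^2(\theta/2)/p$ and the group delay
$\lambda\cos\theta/2p$. A delay of at least $\tau$ therefore requires
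$\cos\theta>0$ and $p\le\lambda_0/2\tau$. For unit vectors,
\[
1-|\psi^\dagger\tilde\psi|^2=|P\tilde S-\tilde PS|^2
\le2|P|^2+2|\tilde P|^2 .
\]
The time average of $|\psi^\dagger\tilde\psi|^2$ is thus at least
$1-2\lambda_0/\tau$. This is positive because $Z>0$, so Eq.~(16) also implies
$y\ne\tilde y$.

The $N$ functions $P_l^+$ are orthogonal on every interval $[t,t+t_0]$, with
squared norms $t_0p_l^+$. We apply Bessel's inequality to $P_j^-$, insert
Eq.~(16), and average over $t$. This yields
\begin{equation}
ZB^2\sum_{l=1}^N\frac1{p_j^-p_l^+(y_l^+-y_j^-)^2}\le1 .\tag{17}
\end{equation}
To pass to the phases, let a prime denote $d/d\omega$. Equations (3) and (5)
give
\begin{align*}
\frac{\phi'\tilde\phi'}{(\phi-\tilde\phi)^2}
&=\frac{\theta'\tilde\theta'}{4\sin^2[(\theta-\tilde\theta)/2]}\,
\frac{\cos\theta\cos\tilde\theta}{\cos^2[(\theta+\tilde\theta)/2]}\\
&\le\frac{\theta'\tilde\theta'}{4\sin^2[(\theta-\tilde\theta)/2]}
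=\frac1{p\tilde p(y-\tilde y)^2}.
\end{align*}
All group delays are at least $\tau$, so Eq.~(17) implies
$Z\Phi^2\sum_l(\phi_l^+-\phi_j^-)^{-2}\le1$. The term $l=j$ in this sum is at
least $(\Phi+\xi)^{-2}$. Therefore, for each $j$,
\begin{equation}
\sum_{l\ne j}\frac1{(\phi_l^+-\phi_j^-)^2}\le\sigma
\equiv\frac1{Z\Phi^2}-\frac1{(\Phi+\xi)^2}.\tag{18}
\end{equation}
A channel with little walk-off nearly exhausts Bessel's inequality by itself,
and the other channels must then be far away in phase.

Low loss, however, confines the phases. By Eq.~(3),
$|\phi|\le\sqrt{\lambda_0D}/2$. Let $a_j=(\phi_j^++\phi_j^-)/2$. For a pair
$j\neq l$, the two differences that occur in Eq.~(18) are $s\pm(a_l-a_j)$.
Here $s$ is the mean of the two phase advances across the band, so
$0<s\le\Phi+\xi$. The condition after Eq.~(14) says that
$\sigma<(\Phi+\xi)^{-2}$. If $|a_l-a_j|\le s$, one of the two terms alone
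would violate Eq.~(18). Hence $|a_l-a_j|>s$, and by convexity the two terms
add up to at least $2/(a_l-a_j)^2$.

Now number the $a_j$ in increasing order. The $N-k$ distances $a_{j+k}-a_j$
sum to at most $k\sqrt{\lambda_0D}$. By convexity again, their inverse squares
sum to at least $(N-k)^3/(k^2\lambda_0D)$. Summing Eq.~(18) over $j$, we obtain
\[
N\sigma\ge\sum_{j<l}\frac2{(a_l-a_j)^2}\ge\frac{Nc_N}{\lambda_0D}.
\]
Since $(\Phi+\xi)^{-2}\ge\Phi^{-2}-2\xi\Phi^{-3}$, Eq.~(14) follows.

The comb (8) attains this limit. Take $\omega_\pm=\pm B/2$ and $x=B/2w$, and
consider the polaritons of $A_J$ with $2|l|+1\le X$. There are more than $X-2$
of them. Throughout the band they have
$|\vartheta_l|\le2\sqrt{\lambda_0/D}$, hence $\lambda\le\lambda_0$ and
$\cos\vartheta_l\ge1-2\lambda_0/D$. Their group delays are
$q\alpha'\cos\vartheta_l$. Multiplied by $B$, the edge delays and the mean
delays therefore lie between
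\[
\Phi=\Big(1-\frac{2\lambda_0}D\Big)\frac{4qx}{1+x^2}
\quad\text{and}\quad 4q\arctan x .
\]
We may consequently take $\xi=\frac83qx^3+8\lambda_0qx/D$. Let $q\to\infty$
with $\lambda_0$ and $qx^3$ fixed and $X\ge1$. The second term of $\xi$
vanishes, and
\begin{equation}
\Phi^3=[1+o(1)]\,24q^2\xi
=[1+o(1)]\,\frac{6\,\xi\lambda_0D}{\pi^2X^2}.\tag{19}
\end{equation}

These values are approached by actual periodic fields. First choose $\delta$
so small that no tones merge and that rounding hardly changes the eigenvalues
of $A_J$ or their slopes. Adjust $x$ slightly, if necessary, so that no
eigenvalue at a band edge is a multiple of $\delta$. These eigenvalues of
$A_0$ are then simple. Next let $w\to0$ at fixed $\delta$ and $x$. As a
function of $\omega/w$, the operator $A_0$ stays fixed, while $A-A_0$ and its
derivative tend to zero in norm. The eigenvalues and their slopes therefore
converge, and $Z\to1$.

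For a given $D$ and $N\ll\sqrt D$, choose the largest $q$ with $X\ge N+2$ and
use the optical depth $4q\lfloor D/4q\rfloor$, whose relative difference from
$D$ vanishes. Equation (19) then reaches the order of Eq.~(14) for every
$N\ge2$. For $1\ll N\ll\sqrt D$ it matches Eq.~(15), constant included. In
that regime $8q/\sqrt D=4\sqrt{\lambda_0}/\pi X$ also tends to zero, so by
Eq.~(10) the same field delays the monochromatic carriers independently.

The scope of these results should be noted. Equation (14) concerns polaritons,
the modes with a definite group velocity, in a common band of $\omega$. We
have not proved a corresponding upper bound for signals whose composition in
polaritons changes across the band. The medium and the coupling field are
uniform along $z$, and larger capacities are known with engineered
inhomogeneous broadening \cite{7}. We have neglected ground-state decoherence,
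further excited levels, and driving of the probe transition by the coupling
field. The comb also needs a large optical depth. For $D=1000$ and $q=1$, its
outer carriers lie near $\pm80\,\Gamma$ and $\pm27\,\Gamma$, with loss
exponents $0.04$ and $0.36$, and $8q/\sqrt D$ is still $0.25$. All results are
analytical and have not been tested by experiment or simulation.

To conclude, a single $\Lambda$ system can slow many frequencies as independent
signals, although a thick medium with a weak bichromatic coupling field mixes
them. The comb (8) gives of order $\sqrt D$ carriers the same adjustable delay,
at the coupling power of ordinary EIT. For narrowband polariton channels, the
largest delay-bandwidth product that any periodic coupling field allows at
fixed loss and walk-off is of order $(D/N^2)^{1/3}$, and for many channels it
is given by Eq.~(15).

\end{document}
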